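# Sharp Bounds on the Excess Loss in Scanning and Filtering of Noisy Random Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A filter visits the sites of a noisy random field in an order of its choice and estimates each clean value on arrival. For Gaussian fields of variance $s$ in white Gaussian noise of unit variance, Cohen, Weissman and Merhav showed that the losses of two scans differ by at most $\ln(1+s)-s/(1+s)$. They asked whether the raster scan is optimal.

We show that, for stationary Gaussian fields, the raster scan is asymptotically the worst scan. We give a lower bound on the best scan which band-limited fields attain at every $s$. This determines the largest excess loss up to the rounding of one parameter to an integer. For non-stationary Gaussian fields, we improve the earlier bound by a factor of at least four and find the asymptotics of the optimal bound as $s\to0$ and as $s\to\infty$.

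We then drop the Gaussian assumption. For every marginal distribution, we give an exact single-letter formula for the largest excess loss, both in Gaussian noise and over invertible discrete channels.

## 1 Introduction

Suppose that a noisy image is restored one pixel at a time, and that each estimate may use only the pixels read so far. The image has no natural reading order, and practical constraints often dictate a simple one. The *excess loss* is the largest difference between the average errors of two scans, each used with its optimal filter. It measures how much such a constraint can cost.

Merhav and Weissman [3] studied scanning and prediction of noiseless fields, and excess loss bounds for that problem appear in [2]. Cohen, Weissman and Merhav [1] introduced the filtering problem. For a Gaussian field of variance $s$ in additive white Gaussian noise (AWGN) of unit variance, they proved [1, Theorem 3] that the excess squared error is at most
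$$f(s)=\ln(1+s)-\frac{s}{1+s}.\tag{1}$$
They also gave bounds for non-Gaussian fields and for the binary symmetric channel (BSC). They left open both the optimality of the raster scan for Gaussian fields and the identification of an optimal scan in a nontrivial example. We know of no later improvement of (1).

The proof of (1) rests on Duncan's identity [4], by which mutual information determines the causal error in continuous time. That identity makes the causal and anticausal errors equal [5, 6]. In discrete time the direction can matter; see [7] for prediction of vector Gaussian processes. Gossner and Tomala [8] characterized the distributions of beliefs that can arise when a process is observed imperfectly in one fixed order. Our problem concerns two orders on the same field.

We look for the best possible bound in three classes of fields.

* **Stationary Gaussian fields.** The optimal bound lies between the maximum of an explicit function over the integers and its maximum over the reals. The two coincide for infinitely many $s$, and their ratio tends to one at both ends of the range. At low signal-to-noise ratio (SNR) the optimal bound is about $0.0192s^2$, whereas $f(s)\sim s^2/2$.
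* **All Gaussian fields.** We give an explicit bound $G(s)\le f(s)/4$, which is asymptotically optimal at high SNR. We also characterize the optimal constant at low SNR. We do not obtain the exact value at a fixed SNR for this class.
* **All fields with a given marginal.** We find the optimal bound exactly. In particular, the BSC bound of [1] cannot be improved.

The use of a scan-invariant information measure is taken from [1, 2]. The gradual observation of each site, used in Section 3.2, is the continuous-time embedding of [1]. Other borrowed tools are credited where they appear.

Section 2 fixes the notation. Section 3 treats Gaussian fields, first the best achievable loss and then the excess loss. Section 4 treats arbitrary fields, and Section 5 lists what remains open. Two longer proofs are in the appendixes.

## 2 Problem Formulation

Let $B\subset\mathbb Z^2$ be finite, and let $B_n=\{0,\dots,n-1\}^2$. A random field $X_B$ passes through a memoryless channel with output $Y_B$.

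**Definition 1.** A *scan* $\Psi$ visits every site of $B$ once. Its $t$-th site $\Psi_t$ is a measurable function of $Y_{\Psi_1},\dots,Y_{\Psi_{t-1}}$. Given a loss function $l\ge0$, the loss of the scan is
$$\mathcal L(\Psi)=\inf_{\tilde F}\frac1{|B|}\sum_{t=1}^{|B|}E\,l\big(X_{\Psi_t},\tilde F_t(Y_{\Psi_1},\dots,Y_{\Psi_t})\big).$$
The *excess loss* of the field is $\mathcal E(X_B)=\sup_\Psi\mathcal L(\Psi)-\inf_\Psi\mathcal L(\Psi)$.

A randomized scanner-filter pair is a mixture of deterministic ones and needs no separate treatment. A scan that ignores the data is called an *order*. The raster scan is the lexicographic order, row by row. For a stationary field, $\inf_\Psi\mathcal L(\Psi)$ on $B_n$ converges as $n\to\infty$ [1, Proposition 1]. We denote the limit by $\mathcal L_*$; it is $\tilde U(l,Q)$ in [1].

For the AWGN channel, the loss is the squared error and $Y_i=X_i+N_i$ with $\operatorname{Var}N_i=1$. For a general noise variance, put $s=\sigma_X^2/\sigma_N^2$ and multiply all losses by $\sigma_N^2$. Gaussian fields are taken to be centered. Define
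$$\begin{aligned}\Gamma(s)&=\sup\{\mathcal E(X_{B_n}):\ n\ge1,\ X_{B_n}\text{ Gaussian},\ \operatorname{Var}X_i=s\text{ for all }i\},\\ \Gamma_{\rm st}(s)&=\sup\{\limsup_n\mathcal E(X_{B_n}):\ X\text{ stationary Gaussian},\ \operatorname{Var}X_0=s\}.\end{aligned}$$
Then $\Gamma_{\rm st}\le\Gamma$, and (1) says that $\Gamma\le f$. Throughout, $L=\ln(1+s)$, $\phi(u)=1-e^{-u}$, and $\psi$ is the digamma function.

## 3 Filtering of Gaussian Data Arrays

### 3.1 Two Representations of the Loss

Let $X_B$ be Gaussian with covariance matrix $K$ and variances at most $s$. For $\gamma\in[0,\infty)^B$, put $Y_i^\gamma=\sqrt{\gamma_i}X_i+N_i$ and
$$F(\gamma)=2I(X_B;Y_B^\gamma)=\ln\det\big(I+K^{1/2}\operatorname{diag}(\gamma)K^{1/2}\big).$$
The function $F$ is concave, and differentiation gives $\partial_iF(\gamma)=\operatorname{Var}(X_i\mid Y^\gamma_B)$.

Given an order, let $\alpha_i$ be the variance of $X_i$ given the observations that precede site $i$. Put $u_i=\ln(1+\alpha_i)\in[0,L]$.

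**Lemma 1.** *The loss of any scan is an average of losses of orders. Every order satisfies*
$$\mathcal L=\frac1{|B|}\sum_i\frac{\alpha_i}{1+\alpha_i}=\frac1{|B|}\sum_i\phi(u_i),\qquad \sum_iu_i=F(\mathbf 1),\tag{2}$$
$$\sum_i\ln(1+\gamma_i\alpha_i)\le F(\gamma)\qquad\text{for all }\gamma\in[0,1]^B.\tag{3}$$

*Proof.* The visited sites are determined by the observed values. The posterior law of $X_B$ is therefore the same as if these sites had been fixed in advance, and its covariance depends only on the sites. Hence the sum of the posterior variances along a realization equals the cumulative loss of the realized order. This proves the first claim.

The first identity in (2) is the scalar Gaussian estimation formula. By the chain rule, $F(\gamma)=\sum_i\ln(1+\gamma_i\alpha_i^\gamma)$, where $\alpha_i^\gamma$ is defined using $Y^\gamma$ in place of $Y$. If $\gamma\le\mathbf 1$, then $Y^\gamma$ is a degraded version of $Y$, so $\alpha_i^\gamma\ge\alpha_i$. Equality holds at $\gamma=\mathbf 1$. ∎

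Suppose that the SNR $r$ at site $i$ is raised gradually from $0$ to $1$. The posterior variance then passes through the values $\alpha_i/(1+r\alpha_i)$. Their average is $u_i$, and [1] bounds the error made in replacing the loss by this average. The next lemma recovers the loss exactly.

**Lemma 2.** *Let $q(z)=\psi'(1+1/z)$ and $q(0)=0$. Then $q$ is smooth and concave on $[0,\infty)$, with $q'(0)=1$ and $q''(0)=-1$. For every $\alpha\ge0$,*
$$\int_0^1q\Big(\frac{\alpha}{1+r\alpha}\Big)dr=\frac{\alpha}{1+\alpha}.\tag{4}$$

*Proof.* For $\alpha>0$, the integral is $\psi(2+1/\alpha)-\psi(1+1/\alpha)=1/(1+1/\alpha)$.

Let $b(t)=t/(e^t-1)$ and $\beta(x)=\int_0^xb(t)\,dt$. The integral formula for $\psi'$ and an integration by parts give
$$q(z)=\int_0^\infty b(t)e^{-t/z}dt=\int_0^\infty\beta(zt)e^{-t}dt.$$
Since $b$ decreases, $\beta$ is concave, and so is $q$. The other claims follow by differentiating under the integral, because $b$ has bounded derivatives, $b(0)=1$ and $b'(0)=-1/2$. ∎

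### 3.2 A Sharp Lower Bound on the Best Achievable Performance

Let $X$ be a stationary Gaussian field of variance $s$. Let $S$ be the density of the absolutely continuous part of its spectral measure. Integrals involving $S$ are taken with respect to normalized Lebesgue measure on $[-\pi,\pi]^2$. Put
$$\Phi(\tau)=\int\ln(1+\tau S),\qquad v(\tau)=\Phi'(\tau)=\int\frac{S}{1+\tau S}.$$
Unless $S=0$ almost everywhere, $0<\Phi(1)\le L$. There is then a unique real $m\ge1$ such that
$$\frac1m\ln(1+ms)=\Phi(1).\tag{5}$$
Thus $m$ is the oversampling factor of a flat band-limited field with the same variance and mutual information rate as $X$.

**Theorem 3.** *Let $X$ be as above.*

*(a) On $B_n$, both $\sup_\Psi\mathcal L(\Psi)$ and the loss of the raster scan converge to $\phi(\Phi(1))$.*

*(b) The raster scan is asymptotically optimal if and only if $S$ is almost everywhere constant.*

*(c) Unless $S=0$ almost everywhere,*
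$$\mathcal L_*\ \ge\ \int_0^1q(v(\tau))\,d\tau\ \ge\ \frac{\psi(m+1+1/s)-\psi(1+1/s)}{m}.\tag{6}$$

*(d) For every $s>0$ and every integer $m\ge1$, equality holds throughout (6) for $S(\omega)=ms\,\mathbf 1\{|\omega_1|\le\pi/m\}$. An asymptotically optimal scan makes $m$ passes, each over one residue class of columns modulo $m$.*

Parts (a) and (b) answer the question that closes [1]. Part (d) supplies optimal scans for a family of fields with memory.

*Proof.* We use the theorem of Helson and Lowdenslager [9, Theorem 1]. If the spectral measure of a stationary field has absolutely continuous density $g$, then the error of linear prediction from the lexicographic past is $\exp\int\ln g$.

Apply this to $\sqrt\tau X+N$, for $\tau>0$. In the raster scan of $B_n$, its prediction errors lie in $[1,1+\tau s]$. They tend to $e^{\Phi(\tau)}$ as the distance to the boundary grows. Writing $F_n$ for $F$ on $B_n$, we obtain
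$$n^{-2}F_n(\tau\mathbf 1)\to\Phi(\tau).\tag{7}$$

Let $w_i=\partial_iF_n(\tau\mathbf 1)\le s$, and let $w$ be the variance of $X_0$ given the entire field $\sqrt\tau X+N$. Then $w_i\ge w$. By martingale convergence, $w_i\to w$ as the distance from $i$ to the boundary grows. Hence the derivative of the left side of (7) tends to $w$. The functions in (7) are concave and $\Phi$ is differentiable, so $w=v(\tau)$. Therefore
$$w_i\ge v(\tau),\qquad\sum_i\big(w_i-v(\tau)\big)=o(n^2).\tag{8}$$
In particular, $v(1)$ is the noncausal error, and no filter has a smaller error at any site.

*Part (a).* By Lemma 1 and Jensen's inequality, every scan has loss at most $\phi(n^{-2}F_n(\mathbf 1))$. For the raster scan, $u_i\to\Phi(1)$ away from the boundary. Now use (7).

*Part (b).* If $S$ is constant, then $v(1)=\phi(\Phi(1))$, so all scans have the same limiting loss.

Otherwise, strict concavity gives $v(1)=\int\phi(\ln(1+S))<\phi(\Phi(1))$. Choose $\eta>0$ and an integer $k$ such that
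$$\operatorname{Var}(X_0\mid Y_j,\ \|j\|_\infty<k)<\phi(\Phi(1)-\eta).$$
Visit the sites of $k\mathbb Z^2$ last. Those away from the boundary have $u_i\le\Phi(1)-\eta$. Expand $\phi$ around $\Phi(1)$, using $\phi''\le-1/(1+s)$ on $[0,L]$. By (2) and (7),
$$\mathcal L_*\le\phi(\Phi(1))-\frac{\eta^2}{2(1+s)k^2}.$$

*Part (c), first inequality.* Take an optimal order on $B_n$. Let $Z_n=\alpha_i/(1+r\alpha_i)$, where $i\in B_n$ and $r\in[0,1]$ are independent and uniform. By (4), the loss is $Eq(Z_n)$. Also $v(1)\le Z_n\le s$ and $EZ_n\to\Phi(1)$. Let $Z$ be a subsequential limit in distribution, so that $\mathcal L_*=Eq(Z)$.

Fix $\tau\in(0,1]$ and put $c=v(\tau)$. We have
$$\begin{aligned}n^2E(Z_n-c)_+&=\max_{\gamma\in[0,1]^{B_n}}\sum_i\big[\ln(1+\gamma_i\alpha_i)-c\gamma_i\big]\\&\le\max_{\gamma}\Big[F_n(\gamma)-c\sum_i\gamma_i\Big]\\&\le F_n(\tau\mathbf 1)-c\tau n^2+\max_\gamma\sum_i(\gamma_i-\tau)(w_i-c).\end{aligned}$$
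The equality holds because $\alpha/(1+r\alpha)$ decreases in $r$. The first inequality is (3), and the second is the tangent-plane bound for $F_n$ at $\tau\mathbf 1$. By (8), the last maximum is $o(n^2)$. Since $v$ decreases, $\Phi(\tau)-c\tau=\int_0^1(v(t)-c)_+dt$. Thus
$$E(Z-c)_+\le\int_0^1(v(t)-c)_+\,dt.\tag{9}$$

This proves (9) for $v(1)\le c<v(0)$. For $c\le v(1)$, both sides equal $\Phi(1)-c$. Letting $c\uparrow v(0)$ shows that $Z\le v(0)$, so (9) holds for all $c$.

The means are equal, so (9) says that $Z$ is dominated in the convex order by $v(t)$ with $t$ uniform on $[0,1]$. As $q$ is concave, $Eq(Z)\ge\int_0^1q(v(t))\,dt$.

*Part (c), second inequality.* Let $v_m(\tau)=s/(1+\tau ms)$. By (5), $v$ and $v_m$ have the same integral over $[0,1]$.

With $h=S/(1+\tau S)$, we have $v=\int h$, $v'=-\int h^2$ and $v''=2\int h^3$. The Cauchy–Schwarz inequality gives $vv''\ge2(v')^2$, which says that $1/v$ is concave. Thus $1/v-1/v_m$ is concave. It is nonnegative at $0$, since $\int S\le s$. Consequently, there is a $\tau_0$ such that $v\le v_m$ before $\tau_0$ and $v\ge v_m$ after it.

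The function $q'(v(\tau))$ is nondecreasing. On both sides of $\tau_0$, therefore,
$$q(v_m)-q(v)\le q'(v)(v_m-v)\le q'(v(\tau_0))(v_m-v).$$
Integration gives
$$\int_0^1q(v)\,d\tau\ge\int_0^1q(v_m)\,d\tau=\int_0^1\psi'(1+1/s+m\tau)\,d\tau,$$
which is the right side of (6).

*Part (d).* This spectrum satisfies (5). By the sampling theorem, the variables $X_j/\sqrt s$ in any one residue class form an orthonormal basis of the closed span of the field.

Let site $i$ belong to pass $k$. For each earlier pass, write $X_i=\sum_jc_jX_j$ over the sites of its class. Then $\sum_jc_j^2=1$, so $\sum_jc_jY_j$ is $X_i$ plus standard Gaussian noise. Together with $Y_i$, this gives $k$ observations of $X_i$ with independent noises. The resulting error is $s/(1+ks)$.

Truncating the series to a large fixed window costs arbitrarily little. The limiting loss is therefore at most $\frac1m\sum_{k=1}^ms/(1+ks)$, which equals the right side of (6). ∎

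**Remark 1.** The equality of means, $EZ=\int_0^1v$, corresponds to the relation of Guo, Shamai and Verdú [5] between causal and noncausal errors. Inequality (9) strengthens it to a comparison of distributions.

### 3.3 Bounds on the Excess Loss

#### 3.3.1 Stationary Fields

Define
$$D_s(m)=1-(1+ms)^{-1/m}-\frac{\psi(m+1+1/s)-\psi(1+1/s)}{m}.$$

**Theorem 4.** *For every $s>0$,*
$$\sup_{m\in\{1,2,\dots\}}D_s(m)\ \le\ \Gamma_{\rm st}(s)\ \le\ \sup_{m\in[1,\infty)}D_s(m).\tag{10}$$
*The two sides are equal for infinitely many $s$. Both tend to $1$ as $s\to\infty$. As $s\to0$, both equal $(c_0+o(1))s^2$, where*
$$c_0=\frac12\max_{\lambda>0}d(\lambda)\approx0.0192,\qquad d(\lambda)=\frac1{1+\lambda}-\frac{\ln^2(1+\lambda)}{\lambda^2}.$$

*Proof.* Inequality (10) follows from parts (a), (c) and (d) of Theorem 3. When $S=0$, part (a) shows that the excess loss tends to $0=D_s(1)$.

For high SNR, note that $D_s\le1$. For an integer $m$, we have $D_s(m)\to1-\frac1m\sum_{k\le m}1/k$ as $s\to\infty$. Now let $m$ grow.

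For low SNR, put $m=\lambda/s$ and $\zeta=1/(1+\lambda\tau)$, with $\tau$ uniform on $[0,1]$. Then $D_s=\phi(sE\zeta)-Eq(s\zeta)$. Both $\phi$ and $q$ are smooth and equal $z-z^2/2+O(z^3)$ near zero. Hence
$$s^{-2}D_s(\lambda/s)\to\tfrac12\operatorname{Var}\zeta=\tfrac12d(\lambda)$$
uniformly in $\lambda$, together with the first two derivatives in $\lambda$. The grid $s,2s,\dots$ becomes dense, which gives the asymptotics of both sides.

Finally, substitute $1+\lambda=e^{2y}$. Then $d=e^{-2y}(1-y^2/\sinh^2y)$, and
$$\frac{\partial\ln d}{\partial y}=-2+2\,\frac{(\coth y-1/y)/y}{(\sinh^2y-y^2)/y^3}.$$
The numerator equals $\sum_{j\ge1}2/(y^2+\pi^2j^2)$ and has negative derivative. The denominator is a power series with nonnegative coefficients. So $\ln d$ has negative second derivative in $y$. As $d$ vanishes at $0$ and $\infty$, it has a unique maximum, which is nondegenerate.

It follows that, for small $s$, $D_s$ has a unique maximizer $m(s)$. This maximizer is continuous in $s$ and tends to infinity as $s\to0$. It therefore takes every sufficiently large integer value. ∎

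#### 3.3.2 Non-Stationary Fields

We now return to the exact hypotheses of [1, Theorem 3]. Put
$$G(s)=1-c+c\ln c,\qquad c=\frac{s}{(1+s)\ln(1+s)}.$$
Also define the constant
$$\kappa=\frac12\sup E\Big[\big(E[\zeta_1\mid T]\big)^2-\big(E[\zeta_2\mid T]\big)^2\Big],\qquad\zeta_j=\frac1{1+\Lambda\tau_j}.\tag{11}$$
The supremum is over joint laws in which $T$ and $\Lambda>0$ take finitely many values, and each of $\tau_1,\tau_2$ is uniform on $[0,1]$ given $\Lambda$.

**Theorem 5.**

*(a) For every $s>0$, $\Gamma(s)\le G(s)\le f(s)/4$.*

*(b) As $s\to\infty$, both $\Gamma(s)$ and $G(s)$ equal $1-\dfrac{1+\ln L}{L}+O\Big(\dfrac{\ln^2L}{L^2}\Big)$.*

*(c) For every $s>0$, $\Gamma(s)\le\kappa s^2+s^3/6$, and $\Gamma(s)/s^2\to\kappa$ as $s\to0$. Moreover, $c_0\le\kappa\le1/(8\sqrt5)<0.056$.*

*Proof.* *Part (a).* On $[0,L]$, the chord of $\phi$ is $u\mapsto cu$. The largest gap above the chord occurs at $e^{-u}=c$, so $0\le\phi(u)-cu\le G(s)$. By Lemma 1, every scan has a loss between $cF(\mathbf 1)/|B|$ and $cF(\mathbf 1)/|B|+G(s)$.

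Next, let $k(u)=u-\phi(u)=u^2\int_0^1(1-t)e^{-tu}dt$. Then $k(L)=f(s)$, and $k(\theta L)\ge\theta^2k(L)$ for $\theta\in[0,1]$. Hence
$$G(s)=\max_{0\le\theta\le1}\big[\theta k(L)-k(\theta L)\big]\le f(s)/4.$$

*A reduction for lower bounds.* We claim that $\mathcal E(X_B)\le\Gamma(s)$ for every finite Gaussian family with variances *at most* $s$.

Fill $B_n$ with independent copies of the family, and put zeros at the fewer than $|B|$ remaining sites. Then add $\sqrt{s-\operatorname{Var}X_i}\,Z_0$ at each site, where $Z_0$ is one independent standard Gaussian variable. In any order, this addition does not decrease any $u_i$, because Schur complements are monotone. Being of rank one, it increases $\sum_iu_i=\ln\det(I+K)$ by at most $\ln(1+sn^2)$. Since $\phi$ is 1-Lipschitz on $[0,\infty)$, each loss changes by $o(1)$. This proves the claim.

*Part (b).* Let $m=\lfloor L/\ln L\rfloor$ and $\rho=e^{L/m}\ge L$. Put $X_j=\sqrt{s_j}\,Z$ for $1\le j\le m$, where $Z$ is standard Gaussian and $s_j=\rho^j-\rho^{j-1}\le s$.

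The error at site $j$ is $s_j/(1+\sum_ks_k)$, where the sum runs over the sites visited so far, including $j$. In increasing order, it equals $1-1/\rho$. In decreasing order, it is at most $s_j/s_m=\rho^{j-m}$. Therefore
$$\Gamma(s)\ge1-\frac1L-\frac1{m(1-1/L)}=1-\frac{1+\ln L}L-O\Big(\frac{\ln^2L}{L^2}\Big).$$
Since $c=(1-e^{-L})/L$, we also have $G(s)=1-(1+\ln L)/L+O(e^{-L})$.

Part (c) is proved in Appendix A.1. ∎

The following rounded values illustrate the bounds.

| $s$ | $f(s)$, from [1] | $G(s)$ | upper bound in (10) | lower bound in (10) |
|---|---|---|---|---|
| 1 | 0.193 | 0.0430 | 0.0116 | 0.0116 |
| 10 | 1.49 | 0.253 | 0.117 | 0.117 |
| 100 | 3.63 | 0.455 | 0.260 | 0.259 |

Maximized over the SNR, bound (1) gives about $0.216\,\sigma_X^2$. Numerically, $G$ gives about $0.045\,\sigma_X^2$, and (10) gives about $0.0155\,\sigma_X^2$.

## 4 Filtering of Arbitrarily Distributed Data Arrays

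In this section we prescribe only the law $P$ of a single site. We work in either of two settings:

* The channel is the AWGN channel, the loss is the squared error, and $P$ has finite variance.
* All alphabets are finite, the loss is arbitrary, and the channel is invertible. This means that distinct input laws give distinct output laws.

In both settings, the channel and its memoryless extensions act injectively on finite signed measures. This follows from characteristic functions in the first case and from tensor products of injective matrices in the second.

Let $X\sim P$, and let $Y$ be the channel output. A *side information* is a random variable $U$, with values in a standard Borel space, such that $U-X-Y$ is a Markov chain. Put $r(U)=\inf_gE\,l(X,g(U,Y))$, and define
$$\Delta(P)=\sup\{r(V)-r(U):\ U,V\text{ side informations},\ I(U;Y)=I(V;Y)\}.\tag{12}$$

Let $\Psi^{\rightarrow}$ be the raster scan, which reads each row from left to right. Let $\Psi^{\leftarrow}$ read each row from right to left.

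**Theorem 6.** *Every field $X_B$ whose sites all have law $P$ satisfies $\mathcal E(X_B)\le\Delta(P)$. Conversely, for every $\varepsilon>0$ there is a stationary ergodic field with marginal $P$ such that, on $B_n$,*
$$\liminf_{n\to\infty}\big[\mathcal L(\Psi^{\rightarrow})-\mathcal L(\Psi^{\leftarrow})\big]\ge\Delta(P)-\varepsilon.$$

Thus $\Delta(P)$ is the best bound that depends only on the marginal. Reversing the rows can cost as much as any change of scan.

*Proof.* Fix a scan, and let $t$ be uniform on $\{1,\dots,|B|\}$ and independent of everything else. Put
$$X=X_{\Psi_t},\qquad Y=Y_{\Psi_t},\qquad U=(t,Y_{\Psi_1},\dots,Y_{\Psi_{t-1}}).$$
Each site is visited once, so $X\sim P$. The channel is memoryless, so $Y$ is the channel output for $X$ and $U$ is a side information. By definition, $r(U)=\mathcal L(\Psi)$.

The reordered observations determine $Y_B$. The chain rule therefore gives $I(X;Y\mid U)=I(X_B;Y_B)/|B|$. Hence $I(U;Y)=I(X;Y)-I(X;Y\mid U)$ is the same for all scans, which proves the upper bound.

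The matching field is constructed in Appendix A.2. ∎

**Example 1 (Binary input and BSC).** Take the Hamming loss and a crossover probability $0<\delta<1/2$. Let $h_b$ be the binary entropy. The bound in [1, Theorem 7] is $2\epsilon_\delta$, where
$$\epsilon_\delta=\min_{a,b}\max_{\delta\le p\le1/2}|ah_b(p)+b-f_\delta(p)|,\qquad f_\delta(p)=\min\Big\{\frac{p-\delta}{1-2\delta},\frac{1-p-\delta}{1-2\delta},\delta\Big\}.$$
We show that $\Delta(P)=2\epsilon_\delta$ for uniform $P$, so this bound is optimal for every $\delta$. We use the convex-hull method of Witsenhausen and Wyner [10].

With $p=\Pr(Y=1\mid U)$, we have $(H(Y\mid U),r(U))=E(h_b(p),f_\delta(p))$. Every law of $p$ on $[\delta,1-\delta]$ that is symmetric about $1/2$ can occur. These points therefore fill the convex hull of the curve $(h_b(p),f_\delta(p))$, $\delta\le p\le1/2$. The quantity $\Delta(P)$ is the length of the longest vertical chord of this hull.

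A longest chord in a given direction has parallel supporting lines at its endpoints. Here they are not vertical, because each vertical supporting line meets the hull in a single point. So $\Delta(P)$ is the least vertical height of a strip containing the curve, which is $2\epsilon_\delta$.

**Example 2 (Sparse input and AWGN).** For Gaussian fields, the excess loss is $O(s^2)$ at low SNR. For general fields, the elementary bound $s/(1+s)$ noted in [1] is asymptotically sharp:
$$\sup_{P:\ \operatorname{Var}P=s}\Delta(P)\sim s\qquad(s\to0).\tag{13}$$

Let $X=a$ with probability $p$ and $X=0$ otherwise, where $a^2=2\beta\ln(1/p)$. Let $p\to0$, so that $s\sim pa^2\to0$. By Bayes' rule,
$$\frac{E\operatorname{Var}(X\mid Y)}{pa^2}=E\Big[\Big(1+\frac p{1-p}e^{a^2/2+aN}\Big)^{-1}\Big].$$
This tends to $1$ if $\beta<1$ and to $0$ if $\beta>1$. The derivative of the mutual information with respect to the SNR is half the minimum mean square error [5]. Dominated convergence then gives $2I(X;Y)/(pa^2)\to\min\{1,1/\beta\}$.

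Take $\beta=1-\varepsilon$ with $0<\varepsilon<1/2$. Let $U$ be a binary side information with $\Pr(U=1)=p^{2\varepsilon}$ and with $U=1$ whenever $X=a$. Given $U=1$, the input has the same form, with $\beta'=(1-\varepsilon)/(1-2\varepsilon)>1$. Hence $r(U)=o(s)$, and the ratio $\theta=I(X;Y\mid U)/I(X;Y)$ tends to $1/\beta'$.

Let $V$ be $X$, erased independently with probability $\theta$. Then $I(V;Y)=I(U;Y)$ and $r(V)\sim s/\beta'$. Letting $\varepsilon\to0$ proves (13).

## 5 Conclusion

For stationary Gaussian fields, the raster scan is optimal for prediction [1] and is the worst scan for filtering. Among fields with a given variance and mutual information rate, flat band-limited fields gain the most from a better scan whenever their oversampling factor is an integer. When only the marginal is prescribed, the invariance of mutual information accounts exactly for the largest excess loss.

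Two Gaussian questions remain. One is to close the rounding gap in (10) at every SNR. The other is to evaluate $\Gamma(s)$ at a fixed SNR and to compute $\kappa$ from (11).

## A Appendixes

### A.1 Proof of Theorem 5(c)

Let two orders have vectors $u^{(1)}$ and $u^{(2)}$. Since $0\le\phi(u)-u+u^2/2\le u^3/6$, identity (2) gives
$$\Big|\mathcal L(\Psi^2)-\mathcal L(\Psi^1)-\frac1{2|B|}\sum_i\big[(u_i^{(1)})^2-(u_i^{(2)})^2\big]\Big|\le\frac{s^3}6.\tag{14}$$

**Upper bound.** We use the polymatroid structure familiar from Gaussian multiple-access channels [12]. Write $K=O\operatorname{diag}(\lambda_k)O^{\mathsf T}$ with $O$ orthogonal. Put $b_i=(\sqrt{\lambda_k}O_{ik})_k$ and $a_{ik}=\lambda_kO_{ik}^2$. Then $\sum_ka_{ik}=s$ and $\sum_ia_{ik}=\lambda_k$.

For any order and any $A\subseteq B$, inequality (3) and Hadamard's inequality give
$$\sum_{i\in A}u_i\le\ln\det\Big(I+\sum_{i\in A}b_ib_i^{\mathsf T}\Big)\le\hat F(A):=\sum_k\ln\Big(1+\sum_{i\in A}a_{ik}\Big),$$
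with equality for $A=B$. The set function $\hat F$ is submodular and vanishes on the empty set. By Edmonds' theorem [11], a vector satisfying these constraints is a convex combination of the increment vectors of $\hat F$ along orders of $B$. Hence there is a random order $\pi$ such that
$$u_i=E_\pi\sum_k\int_{x_{ik}}^{x_{ik}+a_{ik}}\frac{dx}{1+x},\qquad x_{ik}=\sum_{j\text{ before }i\text{ in }\pi}a_{jk}.$$

Independently of $\pi$, draw $(T,k)$ with probability $a_{Tk}/(s|B|)$, and put $\Lambda=\lambda_k$. Draw $\Lambda\tau$ uniformly from $[x_{Tk},x_{Tk}+a_{Tk}]$. For fixed $\pi$ and $k$, these intervals partition $[0,\lambda_k]$, so $\tau$ is uniform given $\Lambda$. Moreover, $T$ is uniform on $B$, and
$$u_T=sE\big[(1+\Lambda\tau)^{-1}\mid T\big].$$
Do this for both orders with the same $(T,k)$. Then (11) and (14) give $\Gamma(s)\le\kappa s^2+s^3/6$.

**Lower bound.** Fix a law as in (11). We build a field from staggered components, in the spirit of staggered time sharing for multiple access [13].

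After an arbitrarily small change in the values of $\Lambda$, there is a $\nu>0$ for which all the numbers $n_\lambda=\nu\Pr(\Lambda=\lambda)/\lambda$ are integers. Fix integers $M\gg k\gg1$, and let $C=(\lfloor k\tau_1\rfloor,\lfloor k\tau_2\rfloor)$.

The sites form groups $(j,x)$, where $j$ is a value of $T$ and $x\in\{1,\dots,M\}^2$. Fix a power of two $H\ge k^2\sum_\lambda n_\lambda$. Group $(j,x)$ has $m_j$ sites, where $m_j$ is the least multiple of $H$ that is at least $\nu\Pr(T=j)/s$.

For each $\lambda$ and each $y\in\mathbb Z^2$, take $n_\lambda$ standard Gaussian amplitudes, all independent. Each has energy
$$\eta=\lambda\Pr(T=j,\ C=x-y\mid\Lambda=\lambda)$$
in group $(j,x)$. This means that it enters every site of the group with coefficient $\pm\sqrt{\eta/m_j}$. At most $H$ amplitudes enter a group, so a Hadamard matrix provides orthogonal sign patterns for them. Each site of the group has variance $s_j=\nu\Pr(T=j)/m_j\le s$, and $s_j/s\to1$ as $s\to0$.

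After any set of complete groups has been observed, the posterior precision matrix of the amplitudes is diagonal. Each entry is one plus the observed energy of that amplitude.

For $e=1,2$, let $\Psi^e$ visit the groups in increasing order of $x_e$. Consider a site of group $(j,x)$, where $x$ is at distance at least $k$ from the boundary. Its past includes all groups with smaller $e$-th coordinate and none with larger. Since $C_e$ is uniform given $\Lambda$, its prediction variance $\alpha$ satisfies
$$E\Big[\frac1{1+\Lambda(C_e+1)/k}\,\Big|\,T=j\Big]\le\frac{\alpha}{s_j}\le E\Big[\frac1{1+\Lambda C_e/k}\,\Big|\,T=j\Big].$$
Both bounds are within $O(1/k)$ of $E[\zeta_e\mid T=j]$. The fraction of sites with label $j$ tends to $\Pr(T=j)$ as $s\to0$.

Apply (14) and the reduction in the proof of Theorem 5. Let $s\to0$, then $M\to\infty$, then $k\to\infty$. Taking the supremum over laws gives $\liminf_{s\to0}\Gamma(s)/s^2\ge\kappa$.

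**Bounds on $\kappa$.** Theorem 4 gives $\kappa\ge c_0$. For the other bound, condition on $\Lambda=\lambda$ and put $\mu=\ln(1+\lambda)/\lambda$. Then $E\zeta_j=\mu$ and $E\zeta_j^2=1/(1+\lambda)$. By the rearrangement inequality, $E\zeta_1\zeta_2$ is smallest when $\tau_2=1-\tau_1$, where it equals $2\mu/(2+\lambda)$.

We also have
$$\ln(1+\lambda)\ge\frac{3\lambda(2+\lambda)}{6+6\lambda+\lambda^2}\ge\frac{3\lambda(2+\lambda)}{(1+\lambda)(6+\lambda)}.$$
The first inequality holds because the difference vanishes at $0$ and has derivative $\lambda^4/[(1+\lambda)(6+6\lambda+\lambda^2)^2]$. Together these facts give $E(\zeta_1-\zeta_2)^2\le E\zeta_1(1-\zeta_1)$, first conditionally and then unconditionally.

Put $\xi_j=\zeta_j-1/2$. This shift does not change the objective in (11), since $E\zeta_1=E\zeta_2$. Let $b=(3-\sqrt5)/2$, so that $(1-b)^2=b$. The inequality $(1-b^2)(x^2-y^2)\le(x-by)^2$ and Jensen's inequality give
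$$\begin{aligned}(1-b^2)E\big[E[\xi_1\mid T]^2-E[\xi_2\mid T]^2\big]&\le E(\xi_1-b\xi_2)^2\\&=(1-b)^2\big(\tfrac14-E\zeta_1(1-\zeta_1)\big)+bE(\zeta_1-\zeta_2)^2\\&\le(1-b)^2/4.\end{aligned}$$
Hence $2\kappa\le\frac{1-b}{4(1+b)}=\frac1{4\sqrt5}$. ∎

### A.2 Construction of the Field in Theorem 6

The construction combines the likelihood encoder of Song, Cuff and Poor [14] with backward decoding [16]. Write $\|\cdot\|$ for the total variation norm, and $p\Pi$ for the output law when the input law is $p$.

We use the soft-covering lemma ([15, Lemma IV.1]; see also [14, Lemma 1]), which allows continuous outputs. Draw $\lceil e^{\ell R}\rceil$ words independently from $P_U^\ell$, and send a uniformly chosen one through a memoryless channel $P_{Z|U}$. If $R>I(U;Z)$, then the expected total variation distance between the output law given the codebook and $P_Z^\ell$ tends to zero.

**Step 1: reduction to finite side information.** If $\Delta(P)=0$, an i.i.d. field suffices. Otherwise, take a nearly optimal pair in (12) with $r(V)>r(U)$. Then $I(V;Y)>0$, since otherwise invertibility would make both $U$ and $V$ independent of $X$.

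We make three changes.

1. Replace $U$ by a finite-valued function of $U$, and choose a nearly optimal estimator $g$, bounded in the AWGN case. By martingale convergence and truncation, this costs arbitrarily little.
2. With a small positive probability, replace $U$ by an independent uniform symbol. This also costs arbitrarily little, because $\bar l(x)=\sup_{u,y}l(x,g(u,y))$ is $P$-integrable. By convexity of mutual information, now $I(U;Y)<I(V;Y)$.
3. Replace $V$ by a finite-valued function of $V$, fine enough to keep this inequality. This does not decrease $r(V)$.

Make $U,V,Y$ conditionally independent given $X$, and discard null values of $V$. Then $P_{UV}$ is positive everywhere, and we may assume that
$$r(V)-E\,l(X,g(U,Y))>\Delta(P)-\varepsilon/2.\tag{15}$$
Adding $I(U;V\mid Y)$ to both sides of $I(U;Y)<I(V;Y)$ shows that there is an $R$ with
$$I(U;V,Y)<R<I(V;U,Y).\tag{16}$$

Let $\varrho(p)$ be the least expected loss in estimating an input of law $p$ from its output. Thus $r(V)=E\varrho(P_{X|V})$. We claim that there is a constant $C$ such that, for every $v$ and every mixture $p$ of the laws $\{P_{X|u,v}\}_u$,
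$$\varrho(p)\ge\varrho(P_{X|v})-C\|p\Pi-P_{Y|v}\|.\tag{17}$$
On the finite-dimensional span of these laws, $\|\mu\Pi\|$ and $\|d\mu/dP_{X|v}\|_\infty$ are both norms, so they are equivalent. Hence $p\ge(1-C'\|p\Pi-P_{Y|v}\|)P_{X|v}$ as measures, for some constant $C'$. Since $l\ge0$ and $\varrho(P_{X|v})<\infty$, (17) follows.

**Step 2: a chain of blocks.** Fix an integer $h>R/I(V;Y)$ and a large integer $k$. All $o(1)$ terms below refer to $\ell\to\infty$.

For each $b=1,\dots,k$, draw codebooks $\{\mathbf u_b(j)\}$ and $\{\mathbf v_b(j)\}$ from $P_U^\ell$ and $P_V^\ell$. Draw one more codebook $\{\mathbf v_{k+1}(j)\}$ from $P_V^{h\ell}$. Each has $\lceil e^{\ell R}\rceil$ words, and all words are independent.

Put $J_0=1$, and generate block $b\le k$ as follows.

* Set $\mathbf V_b=\mathbf v_b(J_{b-1})$.
* Choose $J_b=j$ with probability proportional to $P^\ell_{V|U}(\mathbf V_b\mid\mathbf u_b(j))$, and set $\mathbf U_b=\mathbf u_b(J_b)$.
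* Draw $\mathbf X_b$ symbol by symbol from $P_{X|UV}$. Let $\mathbf Y_b$ be its channel output.

In block $k+1$, set $\mathbf V_{k+1}=\mathbf v_{k+1}(J_k)$, and draw $(U,X)$ symbol by symbol from $P_{UX|V}$.

Fix $b\le k$, and let $\mathcal C$ be the codebook $\{\mathbf u_b(j)\}$. Consider the ideal experiment in which $J_b$ is uniform and $(\mathbf V_b,\mathbf X_b,\mathbf Y_b)$ is drawn from $P^\ell_{VXY|U}$ given $\mathbf u_b(J_b)$. The actual and ideal experiments have the same conditional law given $(\mathcal C,\mathbf V_b)$.

In the actual experiment, $\mathbf V_b$ has law $P_V^\ell$ and is independent of $\mathcal C$, because $J_{b-1}$ is independent of the codebooks of block $b$. By (16) and soft covering with $Z=(V,Y)$, the two experiments are therefore within $o(1)$ in total variation. Moreover:

* **(A)** The law of $(\mathbf U_b,\mathbf V_b,\mathbf X_b,\mathbf Y_b)$ is within $o(1)$ of $P^\ell_{UVXY}$.
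* **(B)** The law of $(\mathcal C,\mathbf V_b,\mathbf Y_b)$ is within $o(1)$ of $P_{\mathcal C}\otimes P^\ell_{VY}$.

*Reading forward.* Let $p_{b,t}$ be the law of $X_{b,t}$ given all codebooks, all variables of the earlier blocks including $J_{b-1}$, and $Y_{b,1},\dots,Y_{b,t-1}$. It depends only on $\mathcal C$, $\mathbf V_b$ and these $t-1$ outputs. It is a mixture of the laws $P_{X|u,V_{b,t}}$.

Any two joint laws satisfy $E_\mu\|\mu(\cdot\mid a)-\nu(\cdot\mid a)\|\le2\|\mu-\nu\|$. Hence (B) gives, uniformly in $t$,
$$E\|p_{b,t}\Pi-P_{Y|V_{b,t}}\|=o(1).\tag{18}$$

*Reading backward.* Since $R/h<I(V;Y)$, the random coding theorem recovers $J_k$ from $\mathbf Y_{k+1}$ with error probability $o(1)$.

If $J_b$ is known, then so is $\mathbf U_b$. The unused words $\mathbf v_b(j)$ are i.i.d. and independent of $(J_{b-1},\mathbf U_b,\mathbf V_b,\mathbf Y_b)$. By (A), the problem of recovering $J_{b-1}$ from $(\mathbf U_b,\mathbf Y_b)$ is thus within $o(1)$, in total variation, of random coding over the channel $P_{UY|V}$. By (16), its error probability is $o(1)$. A union bound shows that, with probability $1-o(1)$, every $\mathbf U_b$ with $b\le k$ is known before block $b$ is entered.

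**Step 3: fixing the code and the marginal.** The following nonnegative functions of the codebooks have expectations tending to zero:

* the conditional probability of a decoding error;
* the conditional expectation of the distance in (18), averaged over $b$ and $t$;
* for each block, the conditional expected distance between its empirical law of $(U,V)$ and $P_{UV}$.

The last claim follows from (A) and the law of large numbers. For each $\ell$, fix codebooks so that all these quantities are $o(1)$.

Let $\bar P$ be the expected empirical law of $(U,V)$ on the $(k+h)\ell$ sites. Append $\ell$ independent sites, at which $(U,V)$ has law
$$(k+h+1)P_{UV}-(k+h)\bar P$$
and $X$ is drawn from $P_{X|UV}$. This is a probability law for large $\ell$, because $\bar P\to P_{UV}>0$. The result is a random word of length $M=(k+h+1)\ell$ whose marginals average exactly to $P$.

Extra information cannot harm a filter. By (17) and (18), the loss per site of the word read forward is therefore at least
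$$\frac k{k+h+1}\,r(V)-o(1).$$

When reading backward, use $g$ with the decoded values of $U$ in blocks $k,\dots,1$, and with a fixed value of $U$ elsewhere. For every $a>0$, decoding errors add at most $a\Pr(\text{error})+E_P[\bar l\,\mathbf 1\{\bar l>a\}]$ per site. Their contribution is thus $o(1)$, and the backward loss per site is at most
$$E\,l(X,g(U,Y))+\frac{h+1}{k+h+1}E_P\bar l+o(1).$$
By (15), the forward loss exceeds the backward loss by more than $\Delta(P)-\varepsilon$ once $k$, and then $\ell$, are large enough.

**Step 4: a stationary field.** Tile every row of $\mathbb Z^2$ with independent copies of the word. Shift the whole array horizontally by an independent uniform $\Theta\in\mathbb Z/M\mathbb Z$. The field is stationary with marginal $P$.

It is also ergodic. Given $\Theta$, the rows are i.i.d., so an invariant event has conditional probability $0$ or $1$. Horizontal invariance makes this probability the same for all values of $\Theta$.

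For $\Psi^{\rightarrow}$, reveal $\Theta$ to the filter. The words are then independent, and incomplete words occupy a fraction $O(M/n)$ of $B_n$. The forward lower bound therefore holds in the limit.

For $\Psi^{\leftarrow}$, call two shifts equivalent if they give the same law to a row of $Y$. By invertibility, equivalent shifts give the same law to a row of $(X,Y)$, so the filter designed for either performs equally well under both. Inequivalent shifts give different laws to some fixed finite window of a row. The first $\lceil\sqrt n\rceil$ rows thus identify the class of $\Theta$ with probability tending to one.

Use $g$ with a fixed value of $U$ on these first rows and on incomplete words. Elsewhere, use the backward filter for a member of the estimated class. The loss at each site is at most the integrable variable $\bar l(X_i)$. So the first rows, the incomplete words and the identification errors contribute a vanishing amount, and the backward upper bound also holds in the limit. ∎
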